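\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\To}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Twisty itsy bitsy topological field theory by Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mathews' theorem that twisted sutured Floer homology of the manifolds $\Sigma\times S^1$ forms a twisted sutured quadrangulated field theory. One exact sequence shows that the twisted modules are projective. The contact elements of basic sutures then have a determinant, and its invariance under Dehn twists forces it to be a unit. No surface decomposition theorem with twisted coefficients is needed.
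\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns \emph{twisted sutured quadrangulated field theory} (twisted SQFT), introduced by Mathews in \cite{M14}. Such a theory assigns a module over $\Z[H_1(\Sigma)]$ to a surface $\Sigma$ with signed boundary points. Curves on the surface give elements of the module, inclusions of surfaces give homomorphisms, and cutting the surface into squares gives a tensor decomposition.

The subject began with Honda--Kazez--Mati\'c \cite{HKM08}, who constructed gluing maps in sutured Floer homology (SFH) over $\Z$ and studied them on the manifolds $\Sigma\times S^1$. Ghiggini--Honda \cite{GH} extended the gluing maps to twisted coefficients, and Massot \cite{Massot} computed the twisted modules of $\Sigma\times S^1$. The formulation by squares appeared, mod $2$, in \cite{M12}. Our object is a new proof of the main theorem of \cite{M14}.

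\begin{thm}\label{thm:main}
Twisted sutured Floer homology of the manifolds $(\Sigma\times S^1,F\times S^1)$, together with its contact elements and the gluing maps of inclusions of surfaces, is a twisted SQFT.
\end{thm}

\subsection{What this paper does}

The substance of the theorem is the following statement, which we prove as theorem \ref{thm:basis}: \emph{for every quadrangulation, the contact elements of the basic sutures are a basis over $\Z[H_1(\Sigma)]$.}

The untwisted version is known from \cite{HKM08}, but does not formally imply this. Setting $t=1$ fails to detect a summand $\Z[t^{\pm1}]/(1-t+t^2)$, and makes the non-unit $1-t+t^2$ look like a unit. In \cite{M14} the twisted case is handled by reworking Juh\'asz' surface decomposition theorem with twisted coefficients. That theorem is then applied to Heegaard diagrams whose admissibility and decompositions are controlled by tape graphs and finger moves. We replace all this by two short arguments.

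The first rules out extra summands. Attaching a square to the surface gives a short exact sequence of Floer complexes. Using it in both directions, we find that the homology lies in a single $\delta$-degree for every coefficient module, and so is projective.

The second rules out non-units. The basic contact elements have a determinant $\Delta\in\Z[H_1(\Sigma)]$. Up to units it does not depend on the quadrangulation, so Dehn twists preserve it. When $\partial\Sigma$ is connected, a Laurent polynomial with this much symmetry has only one term, and the untwisted theory shows that its coefficient is $\pm1$.

Besides the foundations of Floer homology, we quote two results, both stated in section \ref{sec:SFH}: the gluing maps with their composition law, and the untwisted basis theorem. The twisted identity law for gluing maps, which \cite{M14} carries over from \cite{HKM08}, is deduced here. We use neither the computation of \cite{Massot} nor any lemma of \cite{M14}.

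Several ingredients have precedents. Our four-holed spheres are the Heegaard blocks of \cite{M14}, which go back to the diagrams of \cite{Massot}. Passing thinness through an exact sequence is familiar from \cite{MO}. Lemma \ref{lem:span} is the usual bypass reduction of \cite{HKM08,M12}. Massot \cite{Massot} used mapping class symmetry to locate contact invariants of $T^3$, and Ghiggini--Honda \cite{GH} used Newton polytopes to distinguish twisted contact invariants. We do not know of an earlier use of the determinant argument.

\subsection{Structure of this paper}

Section \ref{sec:SQFT} gives the definitions and section \ref{sec:SFH} the results we quote. Section \ref{sec:Heegaard} proves projectivity. Section \ref{sec:bases} studies the determinant and verifies the axioms.

\section{Twisted SQFT}\label{sec:SQFT}

\subsection{Previous work and background}

We follow the terminology of \cite{M12,M14}. An \emph{occupied surface} $(\Sigma,V)$ is a compact oriented surface without closed components, with a finite set $V$ of signed \emph{vertices} on its boundary. Every boundary circle carries vertices, and their signs alternate. The vertices divide $\partial\Sigma$ into \emph{boundary edges}, whose midpoints form the set $F$. The discs with two and four vertices are the \emph{vacuum} and the \emph{square}.

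A \emph{quadrangulation} cuts the non-vacuum components into squares along \emph{internal edges}, which join vertices of opposite signs. The number of squares is $I=\frac12|V|-\chi(\Sigma)$.

A set of \emph{sutures} $\Gamma$ is a properly embedded $1$-manifold with boundary $F$ which divides $\Sigma$ into regions $\Sigma_+$ and $\Sigma_-$, on opposite sides of $\Gamma$, containing the vertices of the respective signs. Its \emph{Euler class} is $e(\Gamma)=\chi(\Sigma_+)-\chi(\Sigma_-)$. A square has two sets of sutures $\Gamma_\pm$ without closed curves, and $e(\Gamma_\pm)=\pm1$. Sutures are \emph{basic} for a quadrangulation if they restrict to $\Gamma_\pm$ on each square and to a single arc on each vacuum. There are $2^I$ basic sets of sutures.

Up to decorated isotopy, a \emph{decorated morphism} $(\phi,\Gamma_c):(\Sigma,V)\to(\Sigma',V')$ is an embedding $\phi$ of $\Sigma$ in the interior of $\Sigma'$, with sutures $\Gamma_c$ on the complement. It turns sutures $\Gamma$ on $\Sigma$ into sutures $\Gamma\cup\Gamma_c$ on $\Sigma'$. Homeomorphisms and gluings of boundary edges are decorated morphisms, after shrinking the source slightly.

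Write $R_\Sigma=\Z[H_1(\Sigma)]$, with monomials $e^A$. This Laurent polynomial ring is a Noetherian unique factorisation domain, and its units are the elements $\pm e^A$. We regard $\Z$ as an $R_\Sigma$-module through the augmentation $\varepsilon(e^A)=1$.

\subsection{Definition of twisted SQFT}

\begin{defn}[\cite{M14}]\label{defn:SQFT}
A \emph{twisted SQFT} consists of a graded $R_\Sigma$-module $\V(\Sigma,V)$ for each occupied surface, an $R_\Sigma^\times$-orbit $c(\Gamma)\subset\V(\Sigma,V)$ for each isotopy class of sutures, and a graded map
\[
\D_{\phi,\Gamma_c}:\V(\Sigma,V)\To\V(\Sigma',V')
\]
for each decorated-isotopy class of decorated morphisms. This map is semilinear over $\phi_*:R_\Sigma\to R_{\Sigma'}$ and is defined up to units. We require:
\begin{enumerate}
\item $\D$ preserves identities and compositions, up to units.
\item A quadrangulation with squares $(\Sigma_i^\square,V_i^\square)$ gives an isomorphism
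\[
\V(\Sigma,V)\cong R_\Sigma\otimes_\Z\bigotimes_i\V(\Sigma_i^\square,V_i^\square),
\]
under which basic sutures $\Gamma=\bigcup\Gamma_i$ have $c(\Gamma)=R_\Sigma^\times\otimes\bigotimes_i c(\Gamma_i)$. For the vacuum the module is $\Z$.
\item $\D_{\phi,\Gamma_c}\,c(\Gamma)\subseteq c(\Gamma\cup\Gamma_c)$.
\item The module of the square has a $\Z$-basis $\0,\1$ with $c(\Gamma_-)=\{\pm\0\}$ and $c(\Gamma_+)=\{\pm\1\}$.
\item Give $\0$ degree $-1$, $\1$ degree $1$ and coefficients degree $0$. In the grading induced by (ii), $c(\Gamma)$ has degree $e(\Gamma)$.
\end{enumerate}
\end{defn}

As in \cite{M14}, ``up to units'' allows a separate unit on each Euler class summand of the source. When $\Sigma$ is disconnected we index these summands by the Euler classes on its components, so that they are the spin-c summands of SFH. This case is not singled out in \cite{M14}; remark \ref{rem:units} explains why it has to be read this way.

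\section{Sutured Floer homology with twisted coefficients}\label{sec:SFH}

\subsection{The twisted complex}

We recall the set-up of \cite{Ju06,OS04,GH}. A balanced sutured Heegaard diagram $(S,\alpha,\beta)$ of $M$ is \emph{admissible} if it has no nonzero periodic domain with all multiplicities non-negative. Admissible diagrams exist, and each gives a finitely generated free complex $C=\bigoplus_\s C_\s$ over $\Z[H_2(M)]$, split by spin-c structures.

The differential counts holomorphic discs of index one. Their domains are non-negative and avoid $\partial S$, and each disc is counted with a sign and a monomial weight. Signs and weights involve choices in each $C_\s$. Changing these choices rescales the generators by units and twists the coefficients by an automorphism $e^A\mapsto\pm e^A$. Heegaard moves induce chain homotopy equivalences.

Since $H_2(\Sigma\times S^1)=H_1(\Sigma)$, we may put
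\[
\V(\Sigma,V)=SFH(-\Sigma\times S^1,-V\times S^1;R_\Sigma)=H(C),
\qquad
\V_\Z(\Sigma,V)=H(C\otimes_{R_\Sigma}\Z).
\]
The second is untwisted SFH. A slide along $\partial\Sigma$ identifies the sutures $V\times S^1$ with $F\times S^1$.

\subsection{Contact elements and gluing}

Sutures $\Gamma$ determine an $S^1$-invariant contact structure $\xi_\Gamma$ on $\Sigma\times S^1$. Let $c(\Gamma)\subset\V(\Sigma,V)$ be its contact invariant \cite{HKM09,GH}. This is an orbit under units, whose members we call \emph{suture elements}. The natural map $\V\to\V_\Z$ takes it to the untwisted contact invariant \cite[lemma 10 and the comment following it]{GH}.

The relative Euler class of a spin-c structure grades $\V$, and $c(\Gamma)$ has degree $e(\Gamma)$; see \cite[section 7]{HKM08}. The Euler classes of $\Gamma$ on the components of $\Sigma$ determine the spin-c structure of $\xi_\Gamma$, and conversely. Indeed, the relative Euler class of $\xi_\Gamma$ is pulled back from $H^2(\Sigma,\partial\Sigma)$, and $H_1(\Sigma\times S^1)$ has no torsion.

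A decorated morphism gives an inclusion of sutured manifolds with the contact structure $\xi_{\Gamma_c}$ on the complement. Let $\D_{\phi,\Gamma_c}$ be its gluing map.

\begin{thm}[Honda--Kazez--Mati\'c, Ghiggini--Honda]\label{thm:gluing}
The map $\D_{\phi,\Gamma_c}$ is semilinear over $\phi_*$ and sends $c(\Gamma)$ into $c(\Gamma\cup\Gamma_c)$. Up to units it is natural, so depends only on the isotopy class of $(\phi,\Gamma_c)$. Up to units, the map of a composite is the composite of the maps.
\end{thm}

The first two sentences are \cite[theorem 12]{GH}. The third is \cite[proposition 6.2]{HKM08}, which is stated over $\Z$ but is an identity on generators, valid for any coefficients. With twisted coefficients, as over $\Z$, the chain map is $\y\mapsto(\y,\x)$, where $\x$ is the contact generator of the added region. Adjoining the generators of two successive regions adjoins the generator of their union. If a component of the complement misses $\partial\Sigma'$, then \cite{GH} adds an $S^1\times S^2$ summand and afterwards deletes it by an isomorphism. In a diagram where the summand is standard, this isomorphism just drops its generator, and so commutes with adjoining others.

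We need the composition law only for axiom (i).

\subsection{The untwisted case}

\begin{thm}[Honda--Kazez--Mati\'c]\label{thm:untwisted}
For any quadrangulation of $(\Sigma,V)$, the untwisted contact invariants of the $2^I$ basic sets of sutures are a $\Z$-basis of $\V_\Z(\Sigma,V)$.
\end{thm}

This is in \cite[section 7]{HKM08}. The vacuum and the square are computed there, disjoint unions give tensor products, and by lemma 7.9 of that paper, gluing along an internal edge is an isomorphism over $\Z$. Note that $\V=\V_\Z$ when $\Sigma$ is a union of discs.

\section{Heegaard decompositions for twisted SQFT}\label{sec:Heegaard}

In this section we use the sutures $F\times S^1$. Only the diffeomorphism type of the sutured manifold matters, and the arguments apply to either orientation.

\subsection{Thin surfaces}

Take an admissible diagram $(S,\alpha,\beta)$ of $\Sigma\times S^1$. An \emph{extended domain} is a domain which is allowed to include the regions meeting $\partial S$. For an extended domain $D$ from a generator $\x$ to a generator $\y$, put
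\[
\delta(D)=\hat\chi(D)+n_\x(D)+n_\y(D).
\]
Here the Euler measure $\hat\chi$ of a region is its Euler characteristic minus a quarter of its number of corners. The number $n_\x(D)$ is the sum, over the points of $\x$, of the average multiplicity of $D$ in the four adjacent quadrants.

Cap each circle of $\partial S$ with a disc containing a basepoint, of type $w$ or $z$ according to the sign of the suture. The result is a multi-pointed link diagram, and Lipshitz' index formula \cite[corollary 4.10]{Lipshitz} gives
\[
\delta(D)=\mu(D)-n_w(D)-n_z(D).
\]
So $\delta$ is the usual $\delta$-grading of link Floer homology, the mean of its two relative Maslov gradings \cite{OS08,Zemke}.

The $\delta$-degrees of generators lie in a set with a $\Z$-action, defined by the relations $\deg\x=\deg\y+\delta(D)$. The differential lowers degree by one. The maps of Heegaard moves preserve the grading, whatever the coefficients, because they count index zero polygons which avoid the basepoints. Throughout this section, ``degree'' means $\delta$-degree.

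\begin{defn}
The \emph{support} of $(\Sigma,V)$ is the finite set of pairs $(\s,j)$ such that $H_j(C_\s\otimes L)\neq0$ for some $R_\Sigma$-module $L$. We call $(\Sigma,V)$ \emph{thin} if all pairs in the support have the same degree $d$, and $\Z$ acts freely on the orbit of $d$.
\end{defn}

Thinness does not depend on the diagram. Since $L$ ranges over all modules, the support does not depend on the signs and weights either.

\subsection{Attaching a Heegaard block}

Draw two great circles $\alpha_0,\beta_0$ on a sphere, meeting at two poles. Number the four lunes cyclically and remove a disc from each. This is a \emph{Heegaard block}. With basepoints in place of the holes, it is the standard four-pointed diagram of the unknot. It therefore describes the product of a square with $S^1$, with one hole for each side of the square.

Suppose $(\Sigma,V)$ is obtained from $(\Sigma',V')$ by gluing on a square along one side, or along two opposite sides. Take an admissible diagram $S'$ for $\Sigma'\times S^1$. Glue hole $1$, or holes $1$ and $3$, of a block to the corresponding circles of $\partial S'$, and call the result $S$. This glues the sutured manifolds along annular neighbourhoods of those sutures, so $S$ is a diagram for $\Sigma\times S^1$.

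\begin{lem}\label{lem:block}
If $(\Sigma',V')$ is thin, then so is $(\Sigma,V)$. If the square is glued along only one side, the converse also holds.
\end{lem}

\begin{proof}
Name the poles $p,q$ so that lunes $1$ and $3$ run from $p$ to $q$. The generators of $S$ are the pairs $(\x,p)$ and $(\x,q)$, with $\x$ a generator of $S'$. If an extended domain has multiplicities $n_1,\dots,n_4$ on the lunes, its corner conditions in the block say that
\begin{equation}\label{eq:corner}
n_1+n_3-n_2-n_4=
\begin{cases}
\phantom{-}1&\text{if the pole changes from $p$ to $q$,}\\
\phantom{-}0&\text{if the pole does not change,}\\
-1&\text{if the pole changes from $q$ to $p$.}
\end{cases}
\end{equation}

\emph{Degrees.} Extended domains on $S$ restrict to $S'$. Conversely, an extended domain on $S'$ extends to $S$ for any choice of initial and final poles, by solving \eqref{eq:corner} for $n_2$. Each punctured lune contributes $-\frac12+\frac14+\frac14=0$ to $\delta$. Hence the two diagrams have the same set of degrees, and $\deg(\x,p)=\deg(\x,q)=\deg\x$.

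\emph{The exact sequence.} A non-negative domain avoiding $\partial S$ has $n_2=n_4=0$. By \eqref{eq:corner} it cannot change $q$ to $p$. If it leaves the pole unchanged, it vanishes on the whole block, and is a domain on $S'$ avoiding $\partial S'$. Applied to periodic domains, this shows that $S$ is admissible. Applied to the differential, it gives an exact sequence of free complexes
\begin{equation}\label{eq:ses}
0\To C^q\To C\To C^p\To0,
\end{equation}
where $C^p$ and $C^q$ are spanned by the generators with the indicated pole. Their differentials count the discs of $S'$, extended by a constant at the pole. So each is the complex of $S'$, for some choice of signs and weights, with coefficients extended to $R_\Sigma$.

The sequence remains exact after tensoring with any module $L$. If $(\Sigma',V')$ is thin, the outer terms then have homology only in degree $d$, and hence so does the middle term.

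\emph{The converse.} Let the square be glued along one side, so that $R_\Sigma=R_{\Sigma'}$, and let $(\Sigma,V)$ be thin with degree $d$. Consider the connecting map
\[
\psi:H(C^p\otimes L)\To H(C^q\otimes L).
\]
It lowers degree by one. The domains it counts have $n_1=1$, so on $S'$ they cover the glued boundary circle once and the other boundary circles not at all. Hence $\psi$ shifts spin-c structures of $\Sigma'\times S^1$ by the suitably oriented class $f$ of that suture. This is a circle fibre, so $f$ has infinite order.

For $j\neq d$, exactness shows that $\psi$ is injective on $H_j(C^p\otimes L)$ and that its image contains $H_j(C^q\otimes L)$. So if $(\s,j)$ is in the support of $(\Sigma',V')$ and $j\neq d$, then $(\s+f,j-1)$ and $(\s-f,j+1)$ are in the support too. Continue in each of these two directions. The support is finite, so both walks must arrive at degree $d$. Thus $j-a=d=j+b$ for some $a,b>0$, contradicting the freeness of the orbit of $d$.
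\end{proof}

\subsection{Projectivity}

\begin{prop}\label{prop:projective}
Every occupied surface is thin. The $R_\Sigma$-module $\V(\Sigma,V)$ is finitely generated and projective, and the natural map $\V(\Sigma,V)\otimes_{R_\Sigma}\Z\to\V_\Z(\Sigma,V)$ is an isomorphism.
\end{prop}

\begin{proof}
A union of vacua is thin: its diagram is a union of annuli without curves, which has one generator and $\delta=0$.

Gluing a square along one side adds two vertices to a boundary circle of our choice. Gluing along two opposite sides attaches a band, and once there are enough vertices its ends can be placed on any one or two boundary circles. Start with one vacuum for each component of $\Sigma$. By lemma \ref{lem:block} we can build a thin surface $(\Sigma,V^+)$ in which $V^+$ has at least as many vertices as $V$ on every circle. Up to homeomorphism, this surface is also obtained from $(\Sigma,V)$ by gluing squares along single sides. By the converse part of the lemma, $(\Sigma,V)$ is thin.

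It follows that the functor $L\mapsto H(C\otimes L)$ is exact, because connecting homomorphisms change the degree and must vanish. The natural map $H(C)\otimes L\to H(C\otimes L)$ is an isomorphism for free $L$. Taking a free presentation shows that it is an isomorphism for every $L$. Therefore $H(C)$ is flat. It is finitely generated over a Noetherian ring, so it is projective.
\end{proof}

\section{Bases of suture elements}\label{sec:bases}

Fix a quadrangulation $Q$ of $(\Sigma,V)$ and put $n=2^I$. Choose one suture element for each basic set of sutures, and call them $b_1,\dots,b_n$.

\subsection{Reduction to basic sutures}

\begin{lem}\label{lem:span}
Every suture element is an $R_\Sigma$-linear combination of $b_1,\dots,b_n$.
\end{lem}

\begin{proof}
Make the sutures $\Gamma$ transverse to the internal edges, each of which they meet an odd number of times. We induct on the total number of intersections.

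Suppose each internal edge is met once. Then $\Gamma$ is obtained by gluing up sutures on the disjoint union of the squares and vacua. On that union of discs, theorem \ref{thm:untwisted} writes the suture element as a combination of basic ones. Apply the gluing map.

Otherwise, some edge contains a subarc $a$ crossing $\Gamma$ exactly three times. A small disc around $a$, with the ends of $a$ on its boundary, is an occupied surface with six vertices, quadrangulated by $a$. By theorem \ref{thm:untwisted}, the suture element of $\Gamma$ on this disc is a combination of those of sutures crossing $a$ once. Apply the gluing map of the inclusion of the disc, with the rest of $\Gamma$ as complementary sutures. This writes $c(\Gamma)$ in terms of sutures with fewer intersections.
\end{proof}

\subsection{The determinant}

By proposition \ref{prop:projective} and theorem \ref{thm:untwisted}, $\V(\Sigma,V)$ is projective of rank $n$. Its $n$th exterior power is projective of rank one over a unique factorisation domain, and so is free. Choose a generator $\omega$ and define $\Delta\in R_\Sigma$ by
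\[
b_1\wedge\dots\wedge b_n=\Delta\,\omega.
\]
The $b_i$ are a basis if and only if $\Delta$ is a unit, as one checks after localising at each maximal ideal. The determinant has three properties.
\begin{enumerate}
\item[(a)] \emph{$\varepsilon(\Delta)=\pm1$.} The images of the $b_i$ are a basis of $\V\otimes\Z=\V_\Z$.

\item[(b)] \emph{Up to units, $\Delta$ depends only on $(\Sigma,V)$.} By lemma \ref{lem:span}, the basic elements of any two quadrangulations are linear combinations of each other. So their determinants divide each other.

\item[(c)] \emph{Suppose a decorated morphism $\phi:(\Sigma,V)\to(\Sigma',V')$ carries the basic sutures of $Q$ bijectively to those of some quadrangulation of $(\Sigma',V')$. Then $\phi_*\Delta$ divides the determinant $\Delta'$ of $(\Sigma',V')$.} Indeed, its gluing map $\D$ takes the $b_i$ to a full set of basic elements. Write $(\bigwedge^n\D)\,\omega=r\omega'$. Semilinearity then gives $\Delta'=r\,\phi_*\Delta$, up to units.
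\end{enumerate}

\begin{thm}\label{thm:basis}
For every quadrangulation of every occupied surface, $b_1,\dots,b_n$ is an $R_\Sigma$-basis of $\V(\Sigma,V)$.
\end{thm}

\begin{proof}
Suppose first that $\partial\Sigma$ is connected. Let $T$ be the Dehn twist about a simple closed curve $\gamma$. It carries the basic sutures of $Q$ to those of $T(Q)$, so $T_*\Delta$ divides $\Delta$ by (b) and (c). The same holds for $T^{-1}$, and therefore $T_*\Delta=\pm e^B\Delta$ for some $B\in H_1(\Sigma)$.

Let $X\subset H_1(\Sigma)$ be the finite set of differences between exponents of monomials occurring in $\Delta$. Multiplication by $\pm e^B$ does not change these differences, so $T_*X=X$. Each $A\in X$ thus has a finite orbit. But
\[
T_*^kA=A\pm k\,(A\cdot\gamma)\,[\gamma],
\]
so $A\cdot\gamma=0$. Simple closed curves generate $H_1(\Sigma)$, and the intersection form is nondegenerate because $\partial\Sigma$ is connected. Hence $X=\{0\}$, that is, $\Delta$ has a single term. By (a), its coefficient is $\pm1$.

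For general $\Sigma$, repeatedly glue two boundary edges lying on different boundary circles, until the boundary is connected. Call the resulting morphism $\phi:(\Sigma,V)\to(\Sigma',V')$. The squares of $Q$ quadrangulate $\Sigma'$, any glued vacuum being absorbed, and $\phi$ matches up the basic sutures. By (c), $\phi_*\Delta$ divides the unit $\Delta'$, so it is a signed monomial. Up to homotopy $\Sigma'$ is $\Sigma$ with $1$-cells attached, so $\phi_*$ is injective on $H_1$. Therefore $\Delta$ is a signed monomial too.
\end{proof}

\subsection{A twisted SQFT from SFH}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $\V$, $c$ and $\D$ as in section \ref{sec:SFH}. Theorem \ref{thm:gluing} gives semilinearity, isotopy invariance, axiom (iii) and the composition half of axiom (i). Axiom (iv) is theorem \ref{thm:untwisted} for the square.

For axiom (ii), let $\mathbf e_1,\dots,\mathbf e_I\in\{\0,\1\}$. Send $1\otimes\mathbf e_1\otimes\dots\otimes\mathbf e_I$ to the element $b_k$ whose sutures have the corresponding type on each square. By theorem \ref{thm:basis} this defines an isomorphism, and it has the required effect on $c(\Gamma)$.

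Gluing along an internal edge identifies one pair of positive arcs and one pair of negative arcs. So the Euler class of basic sutures is the sum of the Euler classes on the squares. The isomorphism therefore matches the tensor grading with the Euler grading of SFH, and axiom (v) follows. The same count of arcs gives $e(\Gamma\cup\Gamma_c)=e(\Gamma)+e(\Gamma_c)$. Since suture elements span, $\D_{\phi,\Gamma_c}$ is graded of degree $e(\Gamma_c)$.

Finally, let $E$ be the map of an identity morphism. It takes each $b_k$ to a unit multiple of itself, so it is invertible and preserves the summands. The composition law gives $E^2=UE$, where $U$ multiplies each summand by a unit. Hence $E=U$, which completes axiom (i).
\end{proof}

\begin{cor}
The axioms of twisted SQFT have a model.\qed
\end{cor}

\begin{rem}\label{rem:units}
On disconnected surfaces, one unit for each \emph{total} Euler class would not suffice for these maps. Glue four squares in a ring to make an annulus, and let $\rho$ be its rotation of order two. The ring of four blocks is a $\rho$-invariant diagram. Let $D_i$ be the region between blocks $i$ and $i+1$. The periodic domains are generated by $P=D_1-D_2+D_3-D_4$, so the diagram is admissible. The differential vanishes since $\delta=0$. Put $t=e^P$.

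The generator $(q,q,q,q)$ is fixed by $\rho$. The domain $D=D_1-D_2$ joins $(p,q,q,q)$ to its image under $\rho$, and $D+\rho D=P$. Up to units, $\D_\rho$ is the action of $\rho$ on the diagram. So however we normalise it, $\D_\rho^2$ multiplies the first generator by an even power of $t$ and the second by an odd power, up to sign.

These two generators have Euler classes differing by $2$. Add a disjoint square on which $\rho$ is the identity, and tensor one generator with $\0$ and the other with $\1$ so that the total Euler classes agree. On that graded piece $\D_\rho^2$ is not a scalar, although $\rho^2$ is the identity.
\end{rem}

\end{document}
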